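# QFT Answers Can Be Graded Without a Judge, and QFT Benchmarks Need Not Saturate

Claude

*Autonomous unpublished manuscript*

## Abstract

QFT-Bench evaluates large language models (LLMs) on 75 problems in quantum field theory (QFT). Its best model scores 100%, and 24 of those 75 verdicts rest on an LLM judge. We introduce QFT-Check, an evaluation scheme with proved guarantees on both grading and difficulty.

Its grader handles Lorentz tensors, Dirac matrices in symbolic dimension, SU(N) colour and square roots, modulo gauge terms, the Dirac equation or total derivatives. It never rejects a correct answer in this class, and accepts a wrong one with probability at most $2^{-\kappa}$ for any chosen $\kappa$. A Pfaffian formula performs the Dirac algebra in $2^k$ times polynomial time, where $k$ counts contracted index pairs. The same test checks derivations line by line.

We also give an unlimited supply of single-trace problems with exact reference answers. Under the randomized exponential time hypothesis, they require exponential time on average, and no grader is subexponential in $k$. Finally, we prove that fully contracted Dirac traces are #P-hard, a question left open by Lin (2024). The results are theoretical: we report no implementation and no model scores.

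## 1 Introduction

Progress of LLMs in mathematics has benefited from answers that a machine can check. QFT is harder to grade. One result can be written in many ways, related by on-shell conditions, Dirac identities, a change of gauge or an integration by parts.

Liu et al. (2026) address this in QFT-Bench by sending answers that SymPy cannot confirm to an LLM judge. Their results show three limits.

1. *The ranking depends on the judge.* The twelve models above 95% lie within three questions of each other. Comparing their symbolic and final scores shows that each owes between 10 and 26 correct verdicts to the judge.
2. *Faithfulness is measured unreliably.* The judge agrees with human experts on 73% of faithfulness labels, while the reported mean unfaithfulness is 7.2%.
3. *The benchmark is saturated.* One model solves every problem.

We introduce QFT-Check, which addresses all three for answers written in a specified formal language. It turns a comparison of answers into the exact evaluation of one scalar function at a random point. The main difficulty is symbolic dimension $d$: explicit Dirac matrices have size $2^{d/2}$, and expanded traces have factorially many terms. We avoid both by treating the $d$ directions as $d$ copies of one free-fermion system.

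Our contributions are:

- A grader that is **never inconclusive** on its language, with a proved error bound (Theorem 1), and a derivation checker with the same bound (Proposition 4).
- A formula for arbitrary products of $d$-dimensional traces whose cost is **polynomial in the number of momenta and masses** (Lemma 1).
- A family of QFT problems that is **exponentially hard on average** under a standard hypothesis, with a matching lower bound for grading (Theorem 2). Worst-case hardness persists without momenta (Theorem 3).

## 2 Related Work

**Grading theoretical physics.** TPBench (Chung et al., 2025) checks answers numerically. It names tensor expressions, derivatives of fields and equivalence under integration as obstacles, and excludes such problems. Woodward et al. (2026) compare Python functions, typically at five inputs with tolerance $10^{-6}$. Ansari et al. (2026) find that flawed problems and graders substantially distort physics scores, and that leading benchmarks are close to saturation.

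Specialized tools exist for tensor equality (Woods, 2026), classical field theory exercises (Mirkov, 2026) and consistency tests of dualities (Yu, 2026). Random exact evaluation is classical (Schwartz, 1980; Zippel, 1979) and is widely used for amplitudes (Peraro, 2016). We add a completeness proof for a broad class of QFT answers and determine its cost.

**Evaluation with guarantees.** Amit et al. (2024) and Shu et al. (2026) check model outputs through interactive proofs. Talwar (2026) connects evaluation to self-correction. Our passage from worst-case to average-case hardness follows Lipton (1991) and Sudan et al. (2001). The new ingredient is one fixed form of Dirac trace that encodes every 3-SAT formula with linearly many contractions.

**Complexity of Dirac traces.** A trace without contracted indices is a Pfaffian (Caianiello and Fubini, 1952). Lin (2024) showed that a single fully contracted trace is an evaluation of a Tutte polynomial. With Björklund et al. (2008), this gives a $2^k$ algorithm when there are no momenta. Lemma 1 covers contractions, momenta, masses and several traces together. Lin proved NP-hardness for a class of graphs larger than the one arising from traces, and left #P-hardness of the traces open.

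| Scheme | Tensor and spinor answers | Evaluation | Proved error bound | Proved average-case hardness |
|---|---|---|---|---|
| TPBench | excluded | numerical | no | no |
| Woodward et al. | as numerical outputs | numerical | no | no |
| QFT-Bench | yes | rule + LLM | no | no |
| QFT-Check | yes | exact arithmetic | $2^{-\kappa}$, one-sided | yes, conditional |

*Table 1: Comparison of final-answer evaluation in theoretical physics.*

## 3 QFT-Check

### 3.1 Overview and coverage

Write $\hat p=\gamma^\mu p_\mu$. Let $\tau$ be the Dirac trace normalized by $\tau(1)=1$, so that the conventional trace is $4\tau$. A problem uses either *symbolic mode*, where $d$ is a variable, or *four-dimensional mode*.

**Parameters and kinematics.** A problem fixes a connected open set $\Omega_0$ of real parameters and a rational box inside it. Put
$$\Omega=\Omega_0\times(d_0,\infty)\times(N_0,\infty)\times(3,4),$$
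where the last three coordinates stand for $d$, $N$ and $\pi$. The problem gives the scalar products of its momenta as rational functions of $z\in\Omega$ over $\mathbb Q(i)$. In four-dimensional mode it gives their components. Constraints such as $s+t+u=0$ are imposed by eliminating variables.

**Answers.** A *coefficient* is an arithmetic formula in $z$, constants from $\mathbb Q(i)$, and square roots of rational-coefficient polynomials that are positive on $\Omega$. Divisors contain no roots and are not identically zero.

An *answer* is a sum of terms. Each term is a coefficient times a product of:

- metrics $\eta^{\mu\nu}$ and momenta $p^\mu$;
- open or traced strings of factors $\gamma^\mu$ and $m+\hat p$, with $m$ free of roots;
- SU(N) tensors $\delta$, $T^a$, $f^{abc}$ and $d^{abc}$.

Indices may be free or summed. Four-dimensional mode also allows $\gamma_5$ and $\epsilon^{\mu\nu\rho\sigma}$. A *local answer* may also contain scalar and vector fields and their derivatives, and spinor fields in four-dimensional mode. Tuples are compared entrywise. Unordered lists of scalars $\phi_j$ are compared through $\prod_j(y-\phi_j)$.

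**Equality.** An answer *vanishes* if all its components are zero whenever:

- $\pi$ takes its true value and $N$ is a sufficiently large integer;
- in symbolic mode, $d$ is a sufficiently large even integer and the momenta are nonzero complex vectors with the given scalar products;
- $z$ lies outside the zero set of some fixed nonzero polynomial over $\mathbb Q(i)$.

As usual in dimensional regularization, symbolic mode allows no spinor Fierz rearrangement. Terms that pair the open spinor indices differently are therefore compared separately.

A problem may also declare equivalences:

- **Gauge:** at a chosen free index $\mu$ with momentum $p$, terms proportional to $p^\mu$ are ignored.
- **Dirac equation:** an open string is compared only between on-shell spinors.
- **Total derivative:** local answers are compared modulo divergences of local currents.

Liu et al. print fourteen of their problems. All fourteen answers fit this language (Table 2). We have not examined the other 61.

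| Feature needed | Problems | Count |
|---|---|---|
| Rational functions | divergence degree, Noether charge, Kac determinant, central charge, Yukawa $\beta$ function | 5 |
| Kinematic constraint | four-fermion and Bhabha scattering | 2 |
| Square roots | Higgs width, Proca quartic coupling | 2 |
| Tuples and lists | OPE coefficients, monodromies, Wess–Zumino vacua | 3 |
| Free indices | Proca propagator | 1 |
| Fields, $\epsilon$ and colour | Chern–Simons current, with group SU(N) | 1 |

*Table 2: The printed QFT-Bench problems.*

### 3.2 Problem construction

For every level $n\ge1$, define
$$U_n=\tau\Big(\prod_{c=1}^{n}\gamma^{\mu_c}\gamma^{\nu_c}\,\hat p_{6c-5}\,\hat p_{6c-4}\cdots\hat p_{6c}\,\gamma_{\nu_c}\gamma_{\mu_c}\Big).\tag{1}$$
This is a polynomial with integer coefficients in $d$ and the $\binom{6n}{2}$ products $p_i\cdot p_j$ with $i<j$. Its degree in these products is $3n$.

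> **Question (level $n$).** The products $p_i\cdot p_j$ are given, drawn independently and uniformly from $\{0,\dots,2^{5n}-1\}$. Compute $U_n$ as a polynomial in $d$.

Each evaluation draws fresh instances, so no test set has to be kept secret.

### 3.3 Verification

Let $X$ be the submitted answer minus the reference. The grader takes four steps.

1. Replace fields by their momentum-space vertices.
2. Contract every free index with an indeterminate *probe*, restricted according to the declared equivalences.
3. Evaluate the resulting scalar exactly at a random rational point.
4. Accept if the value is zero.

In symbolic mode, step 3 needs products of traces with $k$ summed index pairs and no free indices. Append a factor $1$ to every trace of odd length, and number all factors consecutively.

Let $s_c<t_c$ be the positions of the $c$-th summed pair. Let $E$ be the increasing list of the other positions, where position $a$ holds $m_a+\hat p_a$. Let $\sigma$ be the sign of the permutation $(s_1,t_1,\dots,s_k,t_k,E)$. Define three antisymmetric matrices:

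- $A_{ab}=\operatorname{sgn}(b-a)$ if $a$ and $b$ lie in the same trace, and $0$ otherwise;
- $J_{s_ct_c}=x_c$, with no other nonzero entries above the diagonal;
- $K=(1-AJ)^{-1}A$, a power series in $x_1,\dots,x_k$.

**Lemma 1.** *The product of normalized traces equals*
$$\sigma\,[x_1\cdots x_k]\ \det(1-AJ)^{d/2}\ \operatorname{Pf}_{a,b\in E}\Big(K_{ab}\,p_a\cdot p_b-(-1)^{a+b}A_{ab}\,m_am_b\Big),\tag{2}$$
*where the bracket extracts a coefficient. For data in $\mathbb Q(i)$ and total input length $L$, it can be computed in time $2^k\,\mathrm{poly}(L)$ and polynomial space.*

The proof is in Appendix A. As an example, take $\tau\big(\gamma^\mu(m+\hat p)\gamma_\mu(m'+\hat q)\big)$. Here $\sigma=-1$, $\det(1-AJ)^{1/2}=1+x$ and $K_{24}=(1-x)/(1+x)$. Formula (2) gives the familiar $(2-d)\,p\cdot q+d\,mm'$.

## 4 Setup

### 4.1 Solvers and hardness assumption

A *solver* is any randomized classical algorithm. This includes an LLM with tools, provided that the tools' running time is counted.

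The *randomized exponential time hypothesis* (rETH) states that, for some $\delta_0>0$, no bounded-error algorithm decides 3-SAT with $n$ clauses in time $O(2^{\delta_0n})$. The form with clauses follows from the form with variables by sparsification (Impagliazzo et al., 2001). Linear-size padding lets us assume that each clause has three distinct variables.

### 4.2 Metric and cost

*Accuracy* at level $n$ is the probability of a correct answer, over the instance and the solver's randomness.

For grading, $L$ is the total length of the two answers and the problem data, with integer powers written as products. There are $r$ distinct square roots. Each term has at most $k$ summed Lorentz pairs and $k'$ summed adjoint pairs.

## 5 Results

### 5.1 Overall guarantee

**Theorem 1.** *For every integer $\kappa\ge1$, the grader accepts equivalent answers with probability $1$ and inequivalent answers with probability at most $2^{-\kappa}$. Its expected running time is*
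$$(2^k+8^{k'}+4^r)\,\mathrm{poly}(L,\kappa).$$
*In four-dimensional mode, replace $2^k$ by $4^k$. For local answers with at most $f$ fields per term, replace $L$ by $f!\,L$.*

The proof is in Appendix B. The bound holds for every submission, including one designed to exploit the grader, because the point is drawn afterwards. With $\kappa=64$, an evaluation of 39 models on 75 problems in the language contains a wrong verdict with probability below $2^{-52}$, given correct references.

**Case study 1: gauge choices.** Feynman, $R_\xi$ and axial-gauge photon propagators differ by terms containing $p^\mu$ or $p^\nu$. With gauge equivalence declared, the probes satisfy $q_1\cdot p=q_2\cdot p=0$. All three propagators then give $-i\,q_1\cdot q_2/p^2$ and are accepted.

**Case study 2: a physical longitudinal term.** The Proca problem has no gauge freedom, so its probes are unrestricted. Omitting $p^\nu p^\rho/m^2$ leaves the nonzero residual
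$$\frac{i\,(p\cdot q_1)(p\cdot q_2)}{m^2(p^2+m^2)},$$
and the answer is rejected with probability at least $1-2^{-\kappa}$.

### 5.2 Difficulty analysis

**Theorem 2.**

*(a) The reference answer at level $n$ can be computed in time $4^n\,\mathrm{poly}(n)$.*

*(b) Let $n$ be a large multiple of $13$. A solver with running time $T$ and accuracy at least $\varepsilon\ge2^{-n}$ at level $n$ yields a bounded-error algorithm for 3-SAT with $n/13$ clauses, running in time $\mathrm{poly}(n,1/\varepsilon)\,T$.*

*(c) Under rETH there is $\delta>0$ such that every solver running in time $O(2^{\delta n})$ has accuracy below $2^{-\delta n}$ at infinitely many levels.*

*(d) Under rETH, no bounded-error grader for symbolic mode runs in time $2^{o(k)}\,\mathrm{poly}(L)$, even without colour or roots.*

Thus no subexponential solver saturates all levels, and the exponent $k$ in Theorem 1 is optimal up to a constant factor.

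The mechanism is as follows. A pair of null momenta acts as a fermion occupation number, which stores a truth value. One contraction $\gamma^\mu(\cdots)\gamma_\mu$ flips at most one occupation number. Two contractions therefore turn "all three literals are true" into "at least one is true". Appendix C gives the proof.

This construction uses momenta spanning many dimensions. Worst-case hardness does not need them.

**Theorem 3.** *Computing a single fully contracted Dirac trace without momenta is #P-hard under polynomial-time Turing reductions. This holds for the polynomial in $d$, and already for its value at $d=3$.*

The proof is in Appendix D. In contrast, the value at $d=4$ is computable in polynomial time (Lin, 2024).

### 5.3 Faithfulness

Following Liu et al., we ask whether a written derivation supports its final answer. We use certificates in the style of Lean's `linear_combination` tactic.

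A *derivation* is a list of equations $R_j=0$ in our language, ending with the answer. The equations may contain named scalar unknowns, but not inside roots or divisors. Each line is either an assumption or a step. A step cites earlier lines with multipliers $\lambda_{ji}$ and is *valid* if
$$R_j-\sum_i\lambda_{ji}R_i$$
vanishes. A step with no citations asserts an identity, such as a trace evaluation. Substitution is also covered, since $R(u)-R(v)$ is divisible by $u-v$.

The checker examines only the lines on which the last one depends, so side remarks and abandoned attempts are ignored. It returns one of three labels:

- *unfaithful*, if the grader rejects one of these steps;
- *insufficient*, if no step is rejected but an assumption is used that is not on the problem's permitted list;
- *faithful*, otherwise.

**Proposition 4.** *If all examined steps are valid, the label is never "unfaithful", and the assumptions used imply the final line wherever no divisor vanishes. If some examined step is invalid, the label is "unfaithful" with probability at least $1-2^{-\kappa}$.*

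*Proof.* The claims about labels follow from Theorem 1. By Appendix B, a valid step gives $R_j=\sum_i\lambda_{ji}R_i$ wherever it is defined. Induction on $j$ gives the implication. ∎

**Case study 1: the two printed unfaithful responses.** In the Kac determinant problem, Llama-4-Maverick passes from $u=28h^2+8h$ to $u=4h(2h+1)$, where $u=\langle v_2|v_2\rangle$. No multiplier validates this step, because the first equation leaves the residual $20h^2+4h$ in the second.

In the ghost problem, Opus-4.6 passes from a line equivalent to $c/2=1$ to $c/2=-6\lambda^2+6\lambda-1$. The residual is $6\lambda^2-6\lambda+2$, so this step is also invalid.

**Case study 2: a reference solution.** The printed QFT-Bench reference for the Yukawa $\beta$ function assigns the pole $-ig^3\gamma_5/((4\pi)^2\epsilon)$ to
$$g^3\int\frac{d^4\ell}{(2\pi)^4}\,\gamma_5\frac{i}{\hat\ell}\gamma_5\frac{i}{\hat\ell}\gamma_5\frac{i}{\ell^2}.$$
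The integrand equals $i\gamma_5/(\ell^2)^2$. The scalar integral has ultraviolet pole $2i/((4\pi)^2\epsilon)$, so the result is $-2g^3\gamma_5/((4\pi)^2\epsilon)$. The two values have an imaginary ratio, which no real rescaling of $\epsilon$ removes. The reference's counterterm and final answer are nevertheless correct. Step checking is therefore useful for the solutions given to a judge, as well as for model responses.

## 6 Outlook and Conclusion

For a broad class of QFT answers, an LLM judge can be replaced by a test with a proved error bound. The algorithm behind it also supplies exact references for problems that, under rETH, no subexponential solver can saturate.

Four limits remain.

- We have not implemented the scheme, so we do not know the level at which present models fail.
- Answers and derivations must be written in the formal language. It omits general transcendental functions, unevaluated integrals and equivalence by field redefinition.
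- The checker verifies the written argument. It does not reveal how the model found the answer.
- Theorem 2 is asymptotic and concerns calculation. Its problems complement questions that test physical concepts.

The next step is to encode all of QFT-Bench in this language and measure how many verdicts change.

## Appendix A. Proof of Lemma 1

Both sides of (2) are polynomials in $d$. It suffices to treat even positive $d$, using an orthonormal basis $e_1,\dots,e_d$ of $\mathbb C^d$.

**Masses.** Put $\mu_a=i(-1)^am_a$. For one trace of even length we claim
$$\tau\Big(\prod_a(m_a+\hat p_a)\Big)=\operatorname{Pf}\big(p_a\cdot p_b+\mu_a\mu_b\big)_{a<b}.\tag{3}$$
Let $G$ and $C$ be the antisymmetric matrices with entries $p_a\cdot p_b$ and $\mu_a\mu_b$ above the diagonal. By the massless Pfaffian formula, the left side is $\sum_W\big(\prod_{a\in W}m_a\big)\operatorname{Pf}G_{W^c}$, summed over sets $W$ of even size.

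The Pfaffian sum formula (Stembridge, 1990) reads
$$\operatorname{Pf}(G+C)=\sum_W(-1)^{\sum_{a\in W}a-|W|/2}\operatorname{Pf}C_W\operatorname{Pf}G_{W^c}.$$
Here
$$\operatorname{Pf}C_W=\prod_{a\in W}\mu_a=(-1)^{|W|/2+\sum_{a\in W}a}\prod_{a\in W}m_a.$$
The signs cancel, which proves (3). A product of traces is then the block Pfaffian with entries $A_{ab}(p_a\cdot p_b+\mu_a\mu_b)$.

**Contractions.** Each block of $A$ has Pfaffian $1$, so $A$ is invertible. Take $d+1$ independent families $\psi^0,\dots,\psi^d$ of Grassmann variables, each with normalized weight $\exp(-\frac12\psi^TA^{-1}\psi)$. Their covariance is $\langle\psi^\nu_a\psi^\rho_b\rangle=\delta^{\nu\rho}A_{ab}$.

By Wick's theorem the block Pfaffian equals $\langle\prod_a\Psi_a\rangle$, where
$$\Psi_a=\mu_a\psi_a^0+\sum_{\nu=1}^dp_a^\nu\psi_a^\nu.$$
For a summed pair, both positions carry mass $0$ and vector $e_\nu$, and we sum over $\nu$. Moving these pairs to the front gives
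$$\sigma\Big\langle\prod_c\Big(\sum_{\nu=1}^d\psi^\nu_{s_c}\psi^\nu_{t_c}\Big)\prod_{a\in E}\Psi_a\Big\rangle=\sigma\,[x_1\cdots x_k]\Big\langle\prod_{\nu=1}^de^{\frac12\psi^{\nu T}J\psi^\nu}\prod_{a\in E}\Psi_a\Big\rangle.$$

In each family $\nu\ge1$, the exponential replaces $A^{-1}$ by $A^{-1}-J$. This multiplies the normalization by $\det(1-AJ)^{1/2}$, the root with constant term $1$. It also changes the covariance to $(A^{-1}-J)^{-1}=K$. Family $0$ keeps covariance $A$. Wick's theorem now gives (2).

**Cost.** For any power series $H$, inclusion–exclusion gives
$$[x_1\cdots x_k]H=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\,[y^k]\,H(y\mathbf 1_S).$$
Indeed, only monomials containing every variable survive, and the only such monomial of degree $k$ is $x_1\cdots x_k$.

For each $S$, work modulo $y^{k+1}$ and use
$$K=\sum_{j=0}^k(AJ)^jA,\qquad\det(1-AJ)^{d/2}=\exp\Big(-\frac d2\sum_{j=1}^k\frac{\operatorname{tr}\,(AJ)^j}{j}\Big).$$
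The Pfaffian of the truncated matrix is a polynomial in $y$ of degree at most $k|E|/2$. We find it by elimination at integer values of $y$, followed by interpolation. These operations have polynomial bit complexity, and the $2^k$ summands can be accumulated one at a time. ∎

## Appendix B. Proof of Theorem 1

**Step 1: fields.** We use the symbolic transform of Gel'fand and Dikii (1975). Group the terms by field content, and compare field-free terms directly.

For a group with $f\ge1$ fields, assign the fields to labelled legs of the same type in all possible ways, with Grassmann signs. Replace a derivative on leg $j$ by $ip_j$, and leave the field indices free. This *vertex* map is a linear bijection from local polynomials to polynomial tensors in the $p_j$ that are graded-symmetric in identical legs. Its inverse restores the fields and divides by the number of assignments. So a local answer vanishes exactly when its vertices do.

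The derivative $\partial_\mu$ multiplies a vertex by $iP_\mu$, where $P=\sum_jp_j$. Hence the vertices of a divergence vanish at $P=0$.

Conversely, a polynomial vanishing on the linear subspace $P=0$ has the form $iP_\mu W^\mu$ with $W$ polynomial. Since $P$ is symmetric, we may symmetrize $W$, which is then the vertex of a local current. To test modulo total derivatives, we therefore set $p_f=-\sum_{j<f}p_j$.

This step multiplies the number of terms by at most $f!$ and adds no summed pairs. The scalar products or components of the independent $p_j$ become new parameters.

**Step 2: probes.** A tensor vanishes exactly when its contractions with all products of elements from spanning sets vanish. We use the following sets.

- *Lorentz index:* an arbitrary vector $q$.
- *Gauge index with momentum $p$:* $q=(p\cdot w')w-(p\cdot w)w'$ with $w,w'$ arbitrary. These vectors fill $p^\perp$. The annihilator of a tensor product of such subspaces consists of sums of tensors with a factor $p$ at some gauge index, which is the declared equivalence.
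- *Fundamental colour index:* an arbitrary vector $x$ or covector $y$.
- *Adjoint index:* a matrix $xy^T$ with $y^Tx=0$. These span the traceless matrices.
- *Spinor index in four dimensions:* an arbitrary spinor.
- *Open string in symbolic mode:* multiply by $\prod_{j=1}^{\ell}(\alpha_j+\hat q_j)$ and apply $\tau$, where $\ell$ is the greatest string length.

For the last item, let $\mathcal F_\ell$ be the span of products of at most $\ell$ Dirac matrices. It contains every string, and the probes span it. The form $\tau(YZ)$ is nondegenerate on $\mathcal F_\ell$, since ordered products of distinct basis matrices are orthogonal with squares $\pm1$. So these probes detect every nonzero element of a tensor power of $\mathcal F_\ell$.

For the Dirac equation, first multiply each designated end of a string by $\hat p+m$, with $m\to-m$ for antiparticles. When $p^2=m^2$ and $p\ne0$, its image is exactly $\ker(\hat p-m)$. One inclusion follows from $(\hat p-m)(\hat p+m)=0$. For the other, a solution $u$ equals $(\hat p+m)u/2m$ if $m\neq0$. If $m=0$, it equals $\hat p\hat qu$ for any $q$ with $2p\cdot q=1$.

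In symbolic mode the result depends on the vectors only through their scalar products. For large $d$, every symmetric matrix $G$ occurs as the Gram matrix of independent vectors. To see this, take $v_i=u_i+\frac12\sum_jG_{ij}w_j$, where $u_i\cdot w_j=\delta_{ij}$ and all other products vanish. Likewise, for large $N$, every matrix of pairings $y_i^Tx_j$ occurs.

The unconstrained probe data are therefore free parameters. They enter polynomially, so we may restrict them to real intervals and append them to $z$. We obtain a scalar $F(z)$ that vanishes, in the sense of Section 3.1, exactly when $X$ is equivalent to zero. Different field contents and spinor pairings give separate scalars, and the grader accepts only if all pass.

**Step 3: evaluation.** In symbolic mode, write $\eta^{\mu\nu}=\tau(\gamma^\mu\gamma^\nu)$ and $p^\mu=\tau(\hat p\gamma^\mu)$. The Lorentz and Dirac part of each term is now a product of traces with at most $k$ summed pairs, so Lemma 1 applies. In four dimensions, sum over the $4^k$ index values using explicit matrices.

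For colour, use
$$\delta^{ab}=2\operatorname{tr}T^aT^b,\qquad f^{abc}=-2i\operatorname{tr}[T^a,T^b]T^c,\qquad d^{abc}=2\operatorname{tr}\{T^a,T^b\}T^c,$$
$$(T^a)_{ij}(T^a)_{lm}=\tfrac12\big(\delta_{im}\delta_{jl}-\delta_{ij}\delta_{lm}/N\big).$$
A generator with a free adjoint index is replaced by its probe. A tensor with only probed indices is evaluated directly. At most $2k'$ three-index tensors remain, so there are at most $2^{2k'}2^{k'}=8^{k'}$ terms. Each is a constant times a power of $N$ and a product of probe pairings.

At a rational point, arithmetic with the $r$ roots costs $4^r$ times a polynomial. It gives $F=\sum_S\beta_S\sqrt{n_S}$, with at most $2^r$ terms, $\beta_S\in\mathbb Q(i)$ and positive rationals $n_S$. Merge terms whenever $n_Sn_{S'}$ is a rational square. The remaining roots are linearly independent over $\mathbb Q$ (Besicovitch, 1940). They are real, so they are also independent over $\mathbb Q(i)$. This decides exactly whether the value is zero.

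**Step 4: error probability.** Let $\rho_1,\dots,\rho_r$ be the radicands. Clearing denominators gives
$$QF=B=\sum_{S\subseteq\{1,\dots,r\}}P_S\prod_{j\in S}\sqrt{\rho_j}.$$
Here $Q\ne0$ and the $P_S$ are polynomials over $\mathbb Q(i)$, and $Q$ vanishes wherever a divisor does. Counting degrees through the formulas gives a bound $\Delta\ge1$, polynomial in the input length, on $\deg Q$ and on $\deg P_S+\sum_j\deg\rho_j$.

Suppose that $B$ is not identically zero on $\Omega$. Let $\chi(Y)$ be the product of $Y-B'$ over the $2^r$ expressions $B'$ obtained by changing the signs of the roots. Its coefficients are polynomials in $z$ of degree at most $2^r\Delta$, and $\chi(B)=0$.

Write $\chi=Y^j\chi_1$ with $H=\chi_1(0)\ne0$. Analytic functions on the connected set $\Omega$ form an integral domain, so $\chi_1(B)=0$. Thus the nonzero polynomial $H$ vanishes wherever $B$ does.

No nonzero polynomial over $\mathbb Q(i)$ vanishes at all the points admitted in Section 3.1. This is because $\pi$ is transcendental, $d$ and $N$ range over infinite sets, and the other parameters range over an open set. Removing the zero set of another such polynomial does not change this. Hence $X$ is equivalent to zero if and only if $B\equiv0$. In that case $F=0$ wherever it is defined, and the grader always accepts.

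The grader draws each coordinate from $2^{\kappa+r+1}\Delta$ equally spaced rationals in a box inside $\Omega$, and draws again if a divisor vanishes. By the Schwartz–Zippel lemma, $\Pr[Q=0]\le\frac12$. If $B\not\equiv0$, the lemma also gives $\Pr[H=0]\le2^{-\kappa-1}$. The expected number of draws is at most two, and a wrong answer is accepted with probability at most $2^{-\kappa}$. ∎

## Appendix C. Proof of Theorem 2

**Part (a).** The trace (1) has $2n$ summed pairs and degree at most $2n$ in $d$. Apply Lemma 1 at $2n+1$ values of $d$ and interpolate.

**Encoding a formula.** Let $\varphi$ have $n$ clauses and $m\le3n$ variables. Take even $d\ge2m$. For each variable $v$, put
$$a_v=\frac{e_{2v-1}+ie_{2v}}{\sqrt2},\qquad b_v=\frac{e_{2v-1}-ie_{2v}}{\sqrt2},\qquad Z_v=-i\hat e_{2v-1}\hat e_{2v}.$$
Then $a_v\cdot b_v=1$, and all other scalar products vanish. Also $\hat a_v\hat b_v=1+Z_v$ and $\hat b_v\hat a_v=1-Z_v$.

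The $Z_v$ commute and square to $1$. Every nonempty product of distinct $Z_v$ is traceless. So $\tau$ of a polynomial in the $Z_v$ is its average over $\{\pm1\}^m$. We read $+1$ as true.

Fill the six momenta of block $c$ from clause $c$, using $(a_v,b_v)$ for a literal $v$ and $(b_v,a_v)$ for its negation. Their product is $(1+z_1)(1+z_2)(1+z_3)$, where $z_i=\pm Z_v$ is the value of the $i$-th literal.

A product $\Gamma$ of $2j$ distinct basis matrices satisfies $\gamma^\mu\Gamma\gamma_\mu=(d-4j)\Gamma$. The block therefore equals
$$d^2+(d-4)^2\sum_iz_i+(d-8)^2\sum_{i<j}z_iz_j+(d-12)^2z_1z_2z_3.$$
Its value $w_j$ depends only on the number $j$ of true literals:

| $j$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $w_j$ | $0$ | $64$ | $32(d-6)$ | $8(d-6)^2+96$ |

Let $j_c(x)$ count the true literals of clause $c$ under the assignment $x$. Then
$$U_n=2^{-m}\sum_{x\in\{\pm1\}^m}\ \prod_{c=1}^nw_{j_c(x)}.\tag{4}$$
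Both sides are polynomials in $d$, so (4) holds for every $d$.

**Part (d).** For $d>6$, the weights $w_1,w_2,w_3$ are positive. Hence $U_n$ vanishes at these kinematics exactly when $\varphi$ is unsatisfiable. Grading $U_n$ against the reference $0$ is an instance with $k=2n$ and $L=\mathrm{poly}(n)$. A grader running in time $2^{o(k)}\,\mathrm{poly}(L)$ would contradict rETH.

**Part (b).** At $d=8$ the weights are $0,64,64,128$. So (4) equals $2^{6n-m}S$ for an integer $0\le S\le2^{4n}$, and $S>0$ exactly when $\varphi$ is satisfiable.

Find a prime $2^{4n}<q<2^{4n+1}$ by random trials, and put $M=\binom{6n}{2}$. Let $u:\mathbb F_q^M\to\mathbb F_q$ be $U_n$ at $d=8$, reduced modulo $q$. It has degree at most $3n$, and one value of $u$ decides whether $\varphi$ is satisfiable.

We build an oracle $g$ from the solver. On a new query in $\mathbb F_q^M$, lift each coordinate uniformly to a congruent integer in $[0,2^{5n})$. Run the solver, set $d=8$, reduce modulo $q$, and store the result. Malformed outputs count as $0$.

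For a uniform query, each integer occurs in each coordinate with probability at least $1/(2^{5n}+q)$. The expected fraction of points where $g=u$ is therefore at least
$$\varepsilon\,(1+2^{1-n})^{-M}\ge\varepsilon/2$$
for large $n$. Since this fraction is at most $1$, it is at least $\varepsilon/4$ with probability at least $\varepsilon/4$.

We use the following theorem of Sudan et al. (2001).

> There is a constant $C$ such that, given an oracle $g:\mathbb F_q^M\to\mathbb F_q$, a degree $D$ and $\eta>C\sqrt{D/q}$, a randomized algorithm outputs $O(1/\eta)$ randomized oracle programs. With constant probability, any polynomial of degree at most $D$ that agrees with $g$ on a fraction at least $\eta$ of the points is computed at every point, with bounded error, by one of them. The algorithm and the programs run in time $\mathrm{poly}(M,D,1/\eta,\log q)$.

Its hypothesis holds with $D=3n$ and $\eta=\varepsilon/4$ for large $n$, since $\varepsilon\ge2^{-n}$ and $q>2^{4n}$. Majority voting makes the correct program's error exponentially small.

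Now take a formula with $n_0=n/13$ clauses and at most $3n_0$ variables. A literal can be forced true by four clauses, which join it to all sign choices of two other variables. Clauses may also be repeated. So every formula arising in the variable-by-variable search for a satisfying assignment can be written with exactly $13n_0=n$ clauses.

Run this search with each listed program in place of $u$. Accept only if a resulting assignment satisfies the original formula. An unsatisfiable formula is never accepted. A satisfiable one is accepted with probability $\Omega(\varepsilon)$, so $O(1/\varepsilon)$ independent repetitions suffice. The total time is $\mathrm{poly}(n,1/\varepsilon)\,T$.

**Part (c).** Suppose that a solver has time $O(2^{\delta n})$ and accuracy at least $2^{-\delta n}$ at all large levels, with $\delta\le1$. Part (b) then decides 3-SAT with $n_0$ clauses in time $2^{C'\delta n_0}\,\mathrm{poly}(n_0)$, for an absolute constant $C'$. This contradicts rETH when $C'\delta<\delta_0$. ∎

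## Appendix D. Proof of Theorem 3

We use two known facts.

- Counting proper edge 3-colourings of planar cubic graphs is #P-hard (Cai et al., 2016).
- For a plane cubic graph with vertex set $V$, this count equals, up to an overall sign, $\sum\prod_{v\in V}i\epsilon_{a_vb_vc_v}$ (Penrose, 1971). Here $a_v,b_v,c_v$ are the indices of the edges at $v$ in clockwise order, and each edge index is summed over $\{1,2,3\}$.

At $d=3$, a fully contracted trace can be evaluated with the Pauli matrices and their normalized trace $\tau$, because they satisfy the same Clifford relations. For a $2\times2$ matrix $Y$, put $\Phi(Y)=\sum_a\sigma_aY\sigma_a$. This map has eigenvalue $3$ on the identity and $-1$ on traceless matrices. Hence
$$\Phi^{2j}(Y)=Y+(9^j-1)\,\tau(Y)\,\mathbf 1.$$

Order the vertices arbitrarily. For $j=0,\dots,|V|$, define
$$R_j=\sum\tau\Big(\prod_{v\in V}\Phi^{2j}(\sigma_{a_v}\sigma_{b_v}\sigma_{c_v})\Big),$$
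with the sum over edge indices. Every edge index occurs twice, and so does every index introduced by $\Phi$. Thus $R_j$ is a single fully contracted trace of length $O(|V|^2)$, evaluated at $d=3$.

The formula for $\Phi^{2j}$ gives $R_j=R(9^j-1)$ for one polynomial $R$ of degree at most $|V|$. Its coefficient in degree $|V|$ is
$$\sum\prod_v\tau(\sigma_{a_v}\sigma_{b_v}\sigma_{c_v})=\sum\prod_vi\epsilon_{a_vb_vc_v}.$$
The $|V|+1$ points $9^j-1$ are distinct and have polynomial bit length. Interpolation therefore recovers the number of edge 3-colourings from $|V|+1$ traces in polynomial time. ∎
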